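\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\dist}{\operatorname{dist}}
\title{Nonlocal Korn inequalities for arbitrary radial kernels\\ and the sharp growth of the constant in $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the nonlocal Korn inequality on uniform domains for every radial kernel and every $1<p<\infty$. On unbounded uniform domains, such as the half space, the constant is independent of the kernel. For $p=1$ we characterize the radial kernels for which the inequality holds and determine the order of the best constant. For the fractional kernel this order is $(1-s)^{-1}/\log(e/(1-s))$. We also prove the fractional Korn inequality on every set with the measure density property.
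\end{abstract}

\section{Introduction}
The main result of this paper is the following Korn inequality: for $d\ge2$ and $1<p<\infty$ there is a constant $C(d,p)$ such that, for \emph{every} radial kernel $\rho\ge0$ and all $u\in L^p(\R^d_+;\R^d)$,
\begin{equation}\label{intro}
\int_{\R^d_+}\!\int_{\R^d_+}\!\rho(y-x)\frac{|u(y)-u(x)|^p}{|y-x|^p}\,dy\,dx
\le C\int_{\R^d_+}\!\int_{\R^d_+}\!\rho(y-x)\left|\frac{u(y)-u(x)}{|y-x|}\cdot\frac{y-x}{|y-x|}\right|^pdy\,dx .
\end{equation}
We prove a version of \eqref{intro} on all uniform domains. At $p=1$, where the validity of \eqref{intro} does depend on $\rho$, we find the best constant up to a factor independent of $\rho$.

For $p=2$ the integral on the right is the strain energy of linearized peridynamics. Write $|u|^p_{\cW_{\rho,p}(\Omega)}$ and $|u|^p_{\cS_{\rho,p}(\Omega)}$ for the left and right integrals taken over $\Omega\times\Omega$. Let $\cW_{\rho,p}(\Omega)$ and $\cS_{\rho,p}(\Omega)$ be the Banach spaces of $L^p$ fields for which they are finite. Mengesha \cite{M} proved \eqref{intro} for the fractional kernel $\rho(h)=|h|^{-d+p(1-s)}$, with $p=2$, $s\ne1/2$ and $u\in C^1_c(\R^d_+;\R^d)$. He asked for conditions on $\rho$ and $\Omega$ under which the two seminorms give the same space. Our results answer this question for all radial kernels, all uniform domains and all $1\le p<\infty$.

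For the fractional kernel and $1<p<\infty$, the inequality was extended to the whole space in \cite{SM}, to $C^1$ domains and domains with small Lipschitz constant in \cite{MS1,Ru,HMMS}, and to uniform domains by Acosta, Drelichman, Dur\'an, L\'opez-Garc\'ia and Ojea \cite{ADDLO}. The last paper also treats John domains, with truncated seminorms. On bounded Lipschitz domains, Mengesha and Scott \cite{MS2} obtained a constant independent of $s$ for $1<p<\infty$, and the bound $C/(1-s)$ for $p=1$.

Two recent papers allow other kernels, for $1\le p<\infty$. Put $k(h)=\rho(h)|h|^{-p}$. Scott \cite{Sc} works on bounded Lipschitz domains and assumes that $k$ is radially nonincreasing, with $k(h/2)\le qk(h)$ near the origin for some $q<2^{d+p}$. Harutyunyan and Mikayelyan \cite{HM}, using \cite{H}, work on bounded uniform domains and assume quasi-monotonicity, two-sided doubling and two moment conditions. Their constants depend on the kernel. Both papers also prove nonlinear rigidity estimates, which we do not consider. For the linear inequality we remove these hypotheses when $p>1$, and replace them by a necessary and sufficient condition when $p=1$. We also show that the rate $1/(1-s)$ at $p=1$ is not optimal, and we find the optimal one.

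As in \cite{M}, we extend the field and then work in $\R^d$. The main new point for $p>1$ is that bonds of one fixed length $r$ already control the distance of $u$ from rigid motions at scale $r$. The estimate can therefore be proved for each bond length separately, and the shape of the kernel plays no role. The extension is that of Jones \cite{J}, with rigid motions in place of constants as in \cite{DM}.

For $p=1$ we need a sharp form of Ornstein's non-inequality \cite{O}. We show that on frequencies in a band $1\le|\xi|\le M$ the $L^1$ Korn constant is at most $C\log M/\log\log M$. The proof quantifies the rigidity of fields whose symmetric gradient has a fixed direction (see \cite{DR}). It sums the errors by a monotonicity argument in the spirit of \cite{St}. The matching examples are laminates, as in \cite{CFM}, written as products of oscillating factors, as in the quantitative lower bounds of \cite{KW}.

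\section{Statement of main results}
\subsection{Notation}
Throughout, $d\ge2$ and $1\le p<\infty$. Matrices carry the Frobenius norm and product $A:B$. We put $a\odot b=\frac12(a\otimes b+b\otimes a)$ and $e(v)=\frac12(\nabla v+\nabla v^T)$. The space of infinitesimal rigid motions is $\cR=\{Ax+b:A^T=-A\}$. For a ball $B$, $\Pi_B$ is the $L^2(B)$-orthogonal projection onto $\cR$, extended to $L^1(B)$. We write $B_t=B(0,t)$.

For a set $\Omega$ let $D=\operatorname{diam}\Omega\in(0,\infty]$ and $\delta(x)=\dist(x,\R^d\setminus\Omega)$. A domain $\Omega$ is \emph{$\Lambda$-uniform}, $\Lambda\ge1$, if any $x,y\in\Omega$ are joined by a curve in $\Omega$ of length at most $\Lambda|x-y|$, each point $z$ of which is within arclength $\Lambda\delta(z)$ of one of the endpoints. Examples are $\R^d$, $\R^d_+$ and bounded Lipschitz domains. We set
\[
r_0=D/(100\Lambda^2).
\]
If $D<\infty$ we fix a ball $B_*$ of radius $D/(12\Lambda)$ with $2B_*\subset\Omega$ (see Lemma \ref{geom}) and put $\Pi=\Pi_{B_*}$. If $D=\infty$ we put $\Pi=0$. Unless stated otherwise, $c,C>0$ depend only on $d,p,\Lambda$.

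A \emph{radial kernel} is a measurable radial $\rho\ge0$ with $0<\int_{|h|<D}\rho(h)\min\{1,|h|^{-p}\}\,dh<\infty$. Bonds of length at least $D$ do not occur in $\Omega$, so we always set $\rho=0$ for $|h|\ge D$. Let
\[
\tau(\rho)=\int_{|h|<D}\rho\,dh\Big/\int_{|h|\le r_0}\rho\,dh\quad\text{if }D<\infty,\qquad \tau(\rho)=1\quad\text{if }D=\infty .
\]
By scaling, $\tau(\rho)\le(100\Lambda^2)^{d+p}$ whenever $\rho(h)|h|^{-p}$ is radially nonincreasing. If $\tau(\rho)=\infty$, then $\rho$ vanishes near the origin and both function spaces equal $L^p$. For the fractional kernel we write $\cS_{p,s}$ and $W^{s,p}$ for the two spaces.

With $\sigma$ the normalized measure on the unit sphere, the energies of the bonds of length $r$ in a set $G$ are
\begin{align*}
W_r(u;G)^p&=\int_G\int 1_G(x+r\omega)\,|u(x+r\omega)-u(x)|^p\,d\sigma(\omega)\,dx,\\
S_r(u;G)^p&=\int_G\int 1_G(x+r\omega)\,|(u(x+r\omega)-u(x))\cdot\omega|^p\,d\sigma(\omega)\,dx .
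\end{align*}
Adding a rigid motion to $u$ does not change $S_r$. In polar coordinates,
\begin{equation}\label{polar}
|u|^p_{\cS_{\rho,p}(\Omega)}=\int\rho(h)|h|^{-p}S_{|h|}(u;\Omega)^p\,dh,\qquad
|u|^p_{\cW_{\rho,p}(\Omega)}=\int\rho(h)|h|^{-p}W_{|h|}(u;\Omega)^p\,dh .
\end{equation}
Finally, for $U\in L^p(\R^d;\R^d)$ we use the $K$-functional
\[
K(t,U)=\inf\{\|U-V\|_p+t\|e(V)\|_p:\ V\in L^p(\R^d;\R^d),\ e(V)\in L^p\}.
\]
It is concave and nondecreasing in $t$, tends to $0$ as $t\to0$, and is at most $\|U\|_p$. Integration along segments gives
\begin{equation}\label{SK}
S_t(V;\R^d)\le t\|e(V)\|_p,\qquad\text{and hence}\qquad S_t(U;\R^d)\le2K(t,U).
\end{equation}

\subsection{Main results}
\begin{theorem}[\bf Korn's inequality for radial kernels]\label{main}
Let $\Omega$ be $\Lambda$-uniform and $1<p<\infty$. For all $u\in L^p(\Omega;\R^d)$,
\begin{equation}\label{single}
W_r(u-\Pi u;\Omega)\le C\,S_r(u;\Omega)\qquad(0<r\le r_0).
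\end{equation}
For every radial kernel $\rho$ we have $\cS_{\rho,p}(\Omega)=\cW_{\rho,p}(\Omega)$ and, if $\tau(\rho)<\infty$,
\[
|u-\Pi u|_{\cW_{\rho,p}(\Omega)}\le C\,\tau(\rho)^{1/p}\,|u|_{\cS_{\rho,p}(\Omega)} .
\]
Here $C=C(d,p,\Lambda)$.
\end{theorem}

For $p=1$ the answer is expressed through the concave nondecreasing function
\[
\Psi(a)=\int\rho(h)\min\{1,a/|h|\}\,dh .
\]
For $T\in(0,\infty]$ put
\[
M_T=\inf\{M\ge16:\ \Psi(a/M)\le\tfrac12\Psi(a)\text{ for all }0<a<T\}\in[16,\infty].
\]
By monotonicity, if $M_T$ is finite for one finite $T$, then it is finite for all finite $T$. Let $\ell(M)=\log M/\log\log M$ and $\ell(\infty)=\infty$. Let $\kappa(\rho,\Omega)\in[1,\infty]$ be the best constant in
\[
\inf_{R\in\cR}|u-R|_{\cW_{\rho,1}(\Omega)}\le\kappa\,|u|_{\cS_{\rho,1}(\Omega)},\qquad u\in \cS_{\rho,1}(\Omega).
\]

\begin{theorem}[\bf The endpoint $p=1$]\label{endpoint}
Let $\Omega$ be $\Lambda$-uniform and let $\rho$ be a radial kernel.
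\begin{enumerate}
\item[(i)] If $\tau(\rho)<\infty$, then $c\,\ell(M_D)\le\kappa(\rho,\Omega)\le C\,\tau(\rho)\,\ell(M_D)$. The upper bound holds with $R=\Pi u$.
\item[(ii)] $\cS_{\rho,1}(\Omega)=\cW_{\rho,1}(\Omega)$ if and only if $M_T<\infty$ for finite $T$.
\item[(iii)] For $\rho(h)=|h|^{-d+1-s}$ and all $0<s<1$,
\[
\frac{c}{(1-s)\log\frac{e}{1-s}}\le\kappa(\rho,\Omega)\le\frac{C}{(1-s)\log\frac{e}{1-s}} .
\]
\end{enumerate}
Here $c$ and $C$ depend only on $d$ and $\Lambda$.
\end{theorem}

For example, let $\rho(h)=|h|^{-d}(\log|h|)^{-2}1_{\{|h|<1/2\}}$, a kernel excluded by \cite{Sc,HM}. Then $\Psi(a)$ is asymptotic to a multiple of $1/\log(1/a)$ as $a\to0$. So the two spaces coincide for every $p>1$ and differ for $p=1$.

Both theorems rest on an extension result, which holds for all $p\ge1$.

\begin{theorem}[\bf Extension operator]\label{ext}
Let $\Omega$ be $\Lambda$-uniform. There is a bounded linear operator $E:L^p(\Omega;\R^d)\to L^p(\R^d;\R^d)$ with $Eu=u-\Pi u$ in $\Omega$ and
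\begin{equation}\label{ext1}
K(r,Eu)\le C\,S_r(u;\Omega)\qquad(0<r\le r_0).
\end{equation}
If $D<\infty$, then $Eu$ is supported in a ball of radius $CD$. For every radial kernel with $\tau(\rho)<\infty$,
\begin{equation}\label{ext2}
2^{-p}|Eu|^p_{\cS_{\rho,p}(\R^d)}\le\int\rho(h)|h|^{-p}K(|h|,Eu)^p\,dh\le C\,\tau(\rho)\,|u|^p_{\cS_{\rho,p}(\Omega)} .
\end{equation}
\end{theorem}

The estimate behind \eqref{ext1} is the following. It takes the place that the Hardy inequality has in \cite{M}.

\begin{theorem}[\bf A Poincar\'e--Korn inequality for one bond length]\label{PK}
Let $\Omega$ be $\Lambda$-uniform. There is $L=L(\Lambda)$ such that for $x_0\in\Omega$, $0<r\le r_0$ and $u\in L^p(\Omega;\R^d)$,
\[
\inf_{R\in\cR}\|u-R\|_{L^p(\Omega\cap B(x_0,2r))}\le C\,S_r\big(u;\Omega\cap B(x_0,Lr)\big).
\]
\end{theorem}

Theorem \ref{main} does not extend to John domains (Remark \ref{john}). For the fractional kernel, however, we can go well beyond them. The next result needs neither openness nor connectedness. It covers all bounded John domains with the untruncated seminorms.

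\begin{theorem}[\bf Fractional Korn's inequality on regular sets]\label{regular}
Let $\Omega\subset\R^d$ be measurable, with $D>0$ and
\begin{equation}\label{density}
|\Omega\cap B(x,t)|\ge\theta t^d\qquad(x\in\Omega,\ 0<t\le D)
\end{equation}
for some $\theta>0$. Let $0<s<1$ and $1\le p<\infty$. For every $u\in L^p(\Omega;\R^d)$ there is $R\in\cR$, with $R=0$ if $D=\infty$, such that
\[
|u-R|_{W^{s,p}(\Omega)}\le\frac{C(d,p,\theta)}{1-s}\,|u|_{\cS_{p,s}(\Omega)} .
\]
\end{theorem}

\begin{remark}
We do not characterize the nonradial kernels for which Korn's inequality holds, but radial symmetry cannot simply be dropped. Write $h=(h_1,h')$ and let $\rho(h)|h|^{-p}=|h|^{1/2-2d}$ on $\{|h'|\le h_1^2,\ |h|<1\}$, with $\rho=0$ elsewhere. Then $\int\rho<\infty$ and $\int\rho|h|^{-p}=\infty$. For $u=fe_2$ on $\R^d$ we get $|u|_{\cS_{\rho,p}}\le C\|f\|_p$. On the other hand, $|u|_{\cW_{\rho,p}}/\|f\|_p$ is unbounded as $f$ runs through indicators of small balls.
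\end{remark}

\section{Proof of the Poincar\'e--Korn inequality for one bond length}
By scaling we take $r=1$. The first lemma transports an $L^p$ bound over one bond length.

\begin{lemma}\label{step}
Let $G$ be open, $0<\varepsilon\le\frac12$, $|x-y|=1$ and $B(y,2\varepsilon)\subset G$. Then
\[
\|u\|_{L^p(G\cap B(x,\varepsilon))}\le C(d,p,\varepsilon)\big(\|u\|_{L^p(B(y,2\varepsilon))}+S_1(u;G\cap B(x,2))\big).
\]
\end{lemma}
\begin{proof}
The spherical cap $\Sigma=\{\omega:|\omega-(y-x)|<\varepsilon\}$ satisfies $|b|^p\le C(d,p,\varepsilon)\int_\Sigma|b\cdot\omega|^pd\sigma$ for all $b\in\R^d$. For $z\in G\cap B(x,\varepsilon)$ and $\omega\in\Sigma$ we have $z+\omega\in B(y,2\varepsilon)$ and
\[
|u(z)\cdot\omega|\le|u(z+\omega)|+|(u(z+\omega)-u(z))\cdot\omega| .
\]
Take $p$-th powers and integrate in $\omega$ and $z$.
\end{proof}

Next we treat a ball. The rigidity part of the proof is an infinitesimal form of the Beckman--Quarles theorem \cite{BQ}.

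\begin{lemma}\label{ball}
For $u\in L^p(B_4;\R^d)$ we have $\inf_{R\in\cR}\|u-R\|_{L^p(B_4)}\le C(d,p)\,S_1(u;B_4)$.
\end{lemma}
\begin{proof}
For $t=1,\frac32,\dots,\frac72$, cover $\{t\le|x|\le t+\frac12\}$ by finitely many balls $B(x,\frac14)$ centered in this annulus. Apply Lemma \ref{step} with $y=x-x/|x|$, for which $B(y,\frac12)\subset B_t$. This gives
\begin{equation}\label{inward}
\|u\|_{L^p(B_4)}\le C\big(\|u\|_{L^p(B_1)}+S_1(u;B_4)\big).
\end{equation}

We first show that $S_1(u;B_4)=0$ implies $u\in\cR$. By \eqref{inward} applied to $u-R$, it is enough to show that $u$ is rigid in $B_2$. After mollifying, we may assume that $u$ is smooth and that $(u(x+\omega)-u(x))\cdot\omega=0$ whenever $|\omega|=1$ and $x,x+\omega\in B_3$. Fix $x\in B_2$ and let $\eta\perp\omega$. Differentiating this identity in the direction $\eta$, once in $\omega$ and once in $x$, we get
\[
(u(x+\omega)-u(x))\cdot\eta=-\omega\cdot\nabla u(x+\omega)\eta=-\omega\cdot\nabla u(x)\eta .
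\]
Write $\nabla u(x)=A+F$ with $A$ skew and $F$ symmetric. Then
\begin{equation}\label{sphere}
u(x+\omega)=u(x)+A\omega-F\omega+(\omega\cdot F\omega)\omega .
\end{equation}
For orthonormal $a,b$, let $\omega_\pm=(\sqrt3a\pm b)/2$. These unit vectors satisfy $|\omega_+-\omega_-|=1$, so by \eqref{sphere}
\[
0=(u(x+\omega_+)-u(x+\omega_-))\cdot(\omega_+-\omega_-)=\tfrac34(a\cdot Fa-b\cdot Fb).
\]
Thus $F$ is a multiple of the identity. By \eqref{sphere}, $u$ agrees with a rigid motion $R_x$ at $x$ and on $\partial B(x,1)$. If $x,x'\in B_2$ and $0<|x-x'|<2$, the intersection of the two unit spheres affinely spans a hyperplane. A rigid motion vanishing on a hyperplane is zero, because a skew matrix cannot have rank one. Hence $R_x$ is independent of $x$, and $u$ is rigid in $B_2$.

Now let $Tu(x)=d\int(u(x+\omega)\cdot\omega)\,\omega\,d\sigma$. Since $d\int\omega\otimes\omega\,d\sigma=I$, we have $\|u-Tu\|_{L^p(B_3)}\le d\,S_1(u;B_4)$. Therefore $\|u-T^2u\|_{L^p(B_1)}\le CS_1(u;B_4)$, and \eqref{inward} yields
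\begin{equation}\label{fred}
\|u\|_{L^p(B_4)}\le C\big(\|T^2u\|_{L^p(B_1)}+S_1(u;B_4)\big).
\end{equation}
The measure $\sigma*\sigma$ is absolutely continuous, since $(\omega,\omega')\mapsto\omega+\omega'$ is a submersion off the null set $\omega=\pm\omega'$. So $T^2$ is convolution with a compactly supported $L^1$ kernel, and is compact from $L^p(B_4)$ to $L^p(B_1)$.

If the lemma were false, there would be $u_n$ with $\|u_n\|_p=\dist_{L^p}(u_n,\cR)=1$ and $S_1(u_n;B_4)\to0$. By \eqref{fred}, a subsequence is Cauchy. Its limit has zero energy and distance $1$ from $\cR$, a contradiction.
\end{proof}

\begin{lemma}\label{geom}
Let $\Omega$ be $\Lambda$-uniform.
\begin{enumerate}
\item[(a)] For $x\in\Omega$ and finite $t\le D/6$ there is a unit speed curve $\gamma:[0,t]\to\Omega$ with $\gamma(0)=x$ and $\delta(\gamma(t'))\ge t'/\Lambda$ for all $t'\le t$. In particular $|\partial\Omega|=0$.
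\item[(b)] If $\delta(x),\delta(y)\ge H$, then $\delta\ge H/(2\Lambda)$ along the curve joining $x$ to $y$ in the definition.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), choose $y\in\Omega$ with $|x-y|\ge2t$ and take the initial part of the curve from $x$ to $y$. It follows that no point of $\partial\Omega$ is a density point of $\partial\Omega$. For (b), $\delta\ge H/2$ within arclength $H/2$ of the endpoints, and $\delta\ge H/(2\Lambda)$ elsewhere.
\end{proof}

We will compare rigid motions along chains of balls. Suppose that $B\cap B'$ contains a ball of radius $ct$, and that $X$ lies within distance $Ct$ of the center of that ball. By equivalence of norms on $\cR$, for any $u$ and any $R,R'\in\cR$,
\begin{equation}\label{chain}
\|R-R'\|_{L^p(X)}\le C\big(\|u-R\|_{L^p(B)}+\|u-R'\|_{L^p(B')}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{PK}]
Since $r=1$, we have $D\ge100\Lambda^2$. Put $H=10\Lambda$, $N=\lceil\Lambda H\rceil$ and $\varepsilon=2^{-N}/\Lambda$. For $x\in\Omega$, take the curve $\gamma$ of Lemma \ref{geom}(a) with $t=\Lambda(H+2)$. Define points $y_k=\gamma(t_k)$ as follows, starting from $t_0=0$. If $\delta(y_k)\ge H$, stop. Otherwise $t_k<\Lambda H$, and the endpoint of $\gamma$ is at distance more than $2$ from $y_k$. So there is $t_{k+1}\ge t_k+1$ with $|\gamma(t_{k+1})-y_k|=1$.

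The process stops after at most $N$ steps, at a point $x^*$ with $\delta(x^*)\ge H$ and $|x^*-x|\le N$. Moreover $\delta(y_k)\ge1/\Lambda$ for $k\ge1$. We may therefore apply Lemma \ref{step} to each pair $y_k,y_{k+1}$, with radius $2^k\varepsilon$. For every $R\in\cR$ this gives
\begin{equation}\label{deep}
\|u-R\|_{L^p(\Omega\cap B(x,\varepsilon))}\le C\big(\|u-R\|_{L^p(B(x^*,1))}+S_1(u;\Omega\cap B(x,N+2))\big).
\end{equation}

Let $R$ be the best approximation of $u$ in $L^p(B(x_0^*,4))$, and let $x\in\Omega\cap B(x_0,2)$. By Lemma \ref{geom}(b), $x_0^*$ and $x^*$ are joined by a curve of length at most $\Lambda(2N+2)$ on which $\delta\ge5$. Apply Lemma \ref{ball} in balls of radius $4$ centered at steps of length at most $1$ along this curve, and use \eqref{chain}. For a suitable $L=L(\Lambda)\ge N+4$ we get
\[
\|u-R\|_{L^p(B(x^*,1))}\le CS_1(u;\Omega\cap B(x_0,L)).
\]
Insert this in \eqref{deep}, and cover $\Omega\cap B(x_0,2)$ by at most $C$ balls $B(x,\varepsilon)$ centered in it.
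\end{proof}

\section{Nonlocal Korn inequality}
\subsection{Extension operator}
\begin{lemma}\label{smooth}
For $u\in L^p(\Omega;\R^d)$ and $0<r\le r_0$ there is $v\in C^\infty(\R^d;\R^d)$ with
\[
\|u-v\|_{L^p(\Omega)}+r\|e(v)\|_{L^p(\Omega)}\le CS_r(u;\Omega).
\]
\end{lemma}
\begin{proof}
Let $\{x_i\}$ be a maximal $r$-separated subset of $\Omega$. Choose $\varphi_i\in C_c^\infty(B(x_i,2r))$ with $0\le\varphi_i\le1$, $|\nabla\varphi_i|\le C/r$ and $\sum\varphi_i=1$ on $\Omega$. Let $R_i$ be given by Theorem \ref{PK} at $x_i$, and put $v=\sum\varphi_iR_i$. Since $e(R_i)=0$ and $\sum\nabla\varphi_i=0$ on $\Omega$, we have there
\[
v-u=\sum\varphi_i(R_i-u),\qquad e(v)=\sum\nabla\varphi_i\odot(R_i-u).
\]
The claim follows because the balls $B(x_i,Lr)$ have bounded overlap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Take a Whitney decomposition of $\R^d\setminus\overline\Omega$ into cubes $Q$ of side $t_Q$, with the usual partition of unity $\varphi_Q$. Touching cubes have sides within a factor $4$, and $\varphi_{Q'}$ vanishes on $Q$ unless $Q'$ touches $Q$. If $t_Q\le D$, Lemma \ref{geom}(a) provides a ball $B_Q$ of radius $t_Q/(12\Lambda)$, within distance $Ct_Q$ of $Q$, such that $2B_Q\subset\Omega$. If $t_Q>D$, put $B_Q=B_*$. With $\tilde u=u-\Pi u$, define
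\[
Eu=\tilde u\ \text{ in }\Omega,\qquad Eu=\sum_Q\varphi_Q\,\Pi_{B_Q}\tilde u\ \text{ in }\R^d\setminus\overline\Omega .
\]
Since $\Pi_{B_*}\tilde u=0$, the field $Eu$ vanishes on cubes with $t_Q>4D$. This proves the claim about the support.

For the remaining cubes let
\[
\Omega_Q=\{x\in\Omega:\ \delta(x)\ge ct_Q,\ \dist(x,Q)\le Ct_Q\},
\]
with $c$ small and $C$ large. On $\Omega_Q$ the function $\delta$ is comparable to $t_Q$, so these sets have bounded overlap. If $Q'$ touches $Q$, then $B_{Q'}\subset\Omega_Q$ and its radius is comparable to $t_Q$. Thus $\|Eu\|_{L^p(Q)}\le C\|\tilde u\|_{L^p(\Omega_Q)}$, and summing gives
\begin{equation}\label{E0}
\|Eu\|_p\le C\|u\|_{L^p(\Omega)} .
\end{equation}

Now let $v\in C^\infty(\R^d;\R^d)\cap L^p(\Omega;\R^d)$. We use the classical Poincar\'e--Korn inequality on a ball $B$ of radius $t$,
\begin{equation}\label{classicalPK}
\|v-\Pi_Bv\|_{L^p(B)}\le Ct\|e(v)\|_{L^p(B)}\qquad(1\le p<\infty).
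\end{equation}
(It also follows from Lemma \ref{avg} below by integrating $e(v)$ along segments.) By Lemma \ref{geom}(b), for touching cubes $Q,Q'$ the balls $B_Q$ and $B_{Q'}$ are linked by a chain of at most $C$ balls in $\Omega_Q$, with radii and consecutive overlaps of size comparable to $t_Q$. By \eqref{chain} and \eqref{classicalPK},
\[
\|\Pi_{B_{Q'}}\tilde v-\Pi_{B_Q}\tilde v\|_{L^p(Q)}\le Ct_Q\|e(v)\|_{L^p(\Omega_Q)} .
\]
On $Q$ we have $e(Ev)=\sum_{Q'}\nabla\varphi_{Q'}\odot(\Pi_{B_{Q'}}\tilde v-\Pi_{B_Q}\tilde v)$. Hence $\|e(Ev)\|_{L^p(Q)}\le C\|e(v)\|_{L^p(\Omega_Q)}$.

There is no contribution from $\partial\Omega$. Indeed, the projections reproduce constants and $\tilde v$ is smooth on $\R^d$. So on bounded subsets of $\R^d\setminus\overline\Omega$ the field $Ev-\tilde v$ is $O(\dist(\cdot,\Omega))$ and has bounded gradient. Extended by zero to $\overline\Omega$, it is locally Lipschitz. Since $|\partial\Omega|=0$, we conclude that
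\begin{equation}\label{E1}
\|e(Ev)\|_{L^p(\R^d)}\le C\|e(v)\|_{L^p(\Omega)} .
\end{equation}

With $v$ from Lemma \ref{smooth}, the bounds \eqref{E0} and \eqref{E1} give
\[
K(r,Eu)\le\|E(u-v)\|_p+r\|e(Ev)\|_p\le CS_r(u;\Omega),
\]
which is \eqref{ext1}. The first inequality in \eqref{ext2} is \eqref{SK}. Since $K(t,Eu)/t$ is nonincreasing, the middle integral in \eqref{ext2} is at most $\tau(\rho)$ times its part over $|h|\le r_0$. The second inequality now follows from \eqref{ext1} and \eqref{polar}.
\end{proof}

\subsection{Proof of the nonlocal Korn inequality}
We use the Fourier transform $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. With $\omega=\xi/|\xi|$ and $F=e(V)$, one has $\hat F=i\hat V\odot\xi$. Therefore
\begin{equation}\label{symbol}
i|\xi|\hat V=2\hat F\omega-(\operatorname{tr}\hat F)\omega,\qquad
\widehat{\nabla V}=m(\xi)\hat F,\quad\text{where }m(\xi)Y=\big(2Y\omega-(\operatorname{tr}Y)\omega\big)\otimes\omega .
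\end{equation}
The symbol $m$ is smooth off the origin, homogeneous of degree $0$, and even.

\begin{proof}[Proof of Theorem \ref{main}]
By Mikhlin's theorem, \eqref{symbol} gives the classical Korn inequality $\|\nabla V\|_p\le C\|e(V)\|_p$ in $\R^d$. Since $W_r(U;\R^d)\le2\|U-V\|_p+r\|\nabla V\|_p$, we obtain
\[
W_r(u-\Pi u;\Omega)\le W_r(Eu;\R^d)\le CK(r,Eu)\qquad(r>0).
\]
The two inequalities of the theorem now follow from \eqref{ext1}, \eqref{ext2} and \eqref{polar}. The spaces coincide because $|\Pi u|_{\cW_{\rho,p}(\Omega)}<\infty$.
\end{proof}

\begin{remark}\label{john}
Inequality \eqref{single} can fail on a John domain at arbitrarily small $r$. Remove from $(-1,1)^2$ the closure of $\bigcup_{j\ge1}[2^{-j},2^{1-j}]\times[-4^{-j},0]$. Let $\varphi\in C_c^\infty((\frac54,\frac74)\times(-1,1))$ equal $1$ near $(\frac32,0)$. Put $u=\varphi(2^jx)1_{\{x_2>0\}}e_1$ and $r=(1+\varepsilon)4^{-j}$, with $0<\varepsilon<1$ fixed and $j\to\infty$.

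Bonds within $\{x_2>0\}$ contribute $O(4^{-j}2^{-jp})=o(8^{-j})$ to $W_r^p$ and $S_r^p$. The other contributing bonds cross the gap of width $4^{-j}$. They satisfy $|\omega_1|\le\sqrt{2\varepsilon}$ and contribute at least $c_\varepsilon8^{-j}$ to $W_r^p$. Hence $\limsup_jS_r(u)/W_r(u)\le\sqrt{2\varepsilon}$. Subtracting $R\in\cR$ does not help: as $u=0$ for $x_1<0$, we have $W_r(R)\le CW_r(u-R)$, and so $W_r(u)\le CW_r(u-R)$.
\end{remark}

\section{The endpoint $p=1$}
In this section $p=1$. Fix a radial $\psi\in C_c^\infty(B_2)$ with $\psi=1$ on $B_1$. Let $\Gamma_t$ be the operator with multiplier $\psi(t\xi)$, and let $P_t$ be the Poisson semigroup, with multiplier $e^{-t|\xi|}$. For a unit vector $\omega$, let $\pi_\omega$ be the orthogonal projection onto $\omega^\perp$.

\subsection{Korn's inequality on a frequency band}
\begin{lemma}\label{algebra}
For every symmetric matrix $Z$ with $|Z|=1$ there are unit vectors $a,b$ such that $|\pi_\omega Z\pi_\omega|\ge\frac16|\pi_\omega a|\,|\pi_\omega b|$ for all unit vectors $\omega$.
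\end{lemma}
\begin{proof}
Let $a$ minimize $|\pi_aZ\pi_a|$ over the unit sphere, and call the minimum $\eta$. If $\eta\ge\frac12$, any $b$ will do. Otherwise write $Z-\pi_aZ\pi_a=a\odot b'$, where $|b'|\ge\frac12$. Then
\[
2^{-1/2}|\pi_\omega a|\,|\pi_\omega b'|\le|\pi_\omega a\odot\pi_\omega b'|\le|\pi_\omega Z\pi_\omega|+\eta\le2|\pi_\omega Z\pi_\omega| .
\]
Take $b=b'/|b'|$.
\end{proof}

The difference $\|F\|_1-\|P_1F\|_1$ measures how far the direction of $F$ is from being constant at unit scale. The next lemma shows that, up to this defect, Korn's inequality holds in $L^1$ on a band of any width.

\begin{lemma}\label{block}
There is $\gamma=\gamma(d)\ge1$ such that, if $N=2^k$ with $k\ge1$, $V\in L^1$ and $F=e(V)\in L^1$, then
\[
\|\nabla(\Gamma_{1/N}-\Gamma_1)V\|_1\le C\|F\|_1+CN^\gamma\big(\|F\|_1-\|P_1F\|_1\big).
\]
\end{lemma}
\begin{proof}
For a multiplier $q=\hat\mu$, set $\|q\|_*=\int(1+|x|)^{d+1}d|\mu|$. This norm is submultiplicative. The multiplier $\chi(\xi)=\psi(\xi/N)-\psi(\xi)$ is supported in $1\le|\xi|\le2N$, and $\|\chi\|_*\le C$. For a unit vector $a$, put $\theta_a(\xi)=\psi(\pi_a\xi)$. It is the Fourier transform of a measure on $a^\perp$ with a Schwartz density, so $\|\theta_a\|_*\le C$.

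\emph{Step 1: frequencies near a line.} We claim that
\begin{equation}\label{tube}
\|m\chi\theta_a\|_*\le C,\qquad\text{uniformly in $N$ and $a$.}
\end{equation}
The part $m(a)\chi\theta_a$ satisfies this bound. The rest is
\[
\sum_{j=1}^k g(2^{-j}\xi)\theta_a(\xi),\qquad g(\xi)=(m(\xi)-m(a))(\psi(\xi)-\psi(2\xi)).
\]
Here $g\in C_c^\infty$, and $g$ vanishes on the whole line $\R a$ because $m$ is even. Use coordinates $(\xi_1,\xi')$ in which $a=e_1$. The $j$-th term is $g_j(2^{-j}\xi_1,\xi')$, where $g_j(\eta)=g(\eta_1,2^{-j}\eta')\psi(0,\eta')$. The functions $g_j$ are supported in a fixed compact set, and each of their derivatives, including that of order zero, is $O(2^{-j})$. The kernel of the $j$-th term is $2^j\check g_j(2^jx_1,x')$. Its weighted integral is thus $O(2^{-j})$, and \eqref{tube} follows.

\emph{Step 2: frequencies away from two lines.} Fix a symmetric $Z$ with $|Z|=1$, and take $a,b$ from Lemma \ref{algebra}. Write $F=fZ+F^\perp$ with $f=F:Z$. Put
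\[
q_1=m\chi\,\big(\theta_a+(1-\theta_a)\theta_b\big),\qquad\zeta=\chi(1-\theta_a)(1-\theta_b).
\]
Then $m\chi=q_1+m\zeta$, and $\|q_1\|_*\le C$ by \eqref{tube}. Let $H(\xi)=\pi_\omega Z\pi_\omega$, where $\omega=\xi/|\xi|$. On the support of $\zeta$ we have $|\pi_\omega a|=|\pi_a\omega|\ge1/(2N)$, and likewise for $b$. Hence $|H|\ge cN^{-2}$ there.

Since $\pi_\omega\hat F\pi_\omega=0$, we have $H:\hat F=0$. Also $H:Z=|H|^2$. Therefore $\hat f=-(H:\widehat{F^\perp})/|H|^2$ on the support of $\zeta$, and
\begin{equation}\label{split}
m\chi\hat F=q_1\hat F+q_2\widehat{F^\perp},\qquad q_2Y=\zeta\,m\Big(Y-\frac{H:Y}{|H|^2}Z\Big).
\end{equation}
The multiplier $q_2$ is smooth and supported in $1\le|\xi|\le2N$. Its derivatives of order at most $2d+2$ are bounded by $C$ times a fixed power of $N$. Integrating by parts, $\|q_2\|_*\le CN^{\gamma/2}$ for some $\gamma=\gamma(d)\ge1$, uniformly in $Z$.

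\emph{Step 3: a local choice of $Z$.} Fix $z\in\R^d$. For $x\in B(z,1)$ we have $1+|y-z|\le2(1+|x-y|)$, and the kernel of $P_1$ is comparable to $(1+|x|)^{-d-1}$. So \eqref{symbol} and \eqref{split} give, for every $Z$,
\[
\int_{B(z,1)}|\nabla(\Gamma_{1/N}-\Gamma_1)V|\,dx\le C\,P_1\big(|F|+N^{\gamma/2}|F^\perp|\big)(z).
\]
From $|F^\perp|^2=|F|^2-f^2\le2|F|(|F|-f)$ we get $N^{\gamma/2}|F^\perp|\le|F|+N^\gamma(|F|-f)$. Now choose $Z$ so that $Z:P_1F(z)=|P_1F(z)|$. Then
\[
\int_{B(z,1)}|\nabla(\Gamma_{1/N}-\Gamma_1)V|\,dx\le CP_1|F|(z)+CN^\gamma\big(P_1|F|(z)-|P_1F(z)|\big).
\]
This inequality no longer involves $Z$. Integrating it in $z$ proves the lemma.
\end{proof}

\begin{proposition}\label{band}
If $M\ge16$, $t>0$, $V\in L^1$ and $e(V)\in L^1$, then
\[
\|\nabla(\Gamma_t-\Gamma_{Mt})V\|_1\le C\,\ell(M)\,\|e(V)\|_1 .
\]
\end{proposition}
\begin{proof}
Let $N\ge2$ be a power of $2$, $t_j=N^j$ and $\Delta_j=\Gamma_{t_{j-1}}-\Gamma_{t_j}$. The function $\Phi(t)=\|P_te(V)\|_1$ is nonincreasing, and $t_{j-1}+t_j\le t_{j+1}$. Lemma \ref{block}, rescaled and applied to $P_{t_{j-1}}V$, gives
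\begin{equation}\label{tele}
\|\nabla\Delta_jP_{t_{j-1}}V\|_1\le C\|e(V)\|_1+CN^\gamma\big(\Phi(t_{j-1})-\Phi(t_{j+1})\big).
\end{equation}
We may remove $P_{t_{j-1}}$ from the left side, at the cost of a constant. Indeed, $g(\xi)=|\xi|\psi(\xi/2)$ is the Fourier transform of an $L^1$ function, as a dyadic decomposition shows. So $e^g$ is the transform of a finite measure. Moreover, $e^{g(t_{j-1}\xi)}=e^{t_{j-1}|\xi|}$ on the support of the multiplier of $\Delta_j$.

Summing over $j=1,\dots,n$, the last terms in \eqref{tele} telescope, and
\[
\|\nabla(\Gamma_1-\Gamma_{N^n})V\|_1\le C(n+N^\gamma)\|e(V)\|_1 .
\]
Choose $N$ with $(\log M)^{1/(2\gamma)}\le N<2(\log M)^{1/(2\gamma)}$, and $n=\lceil\log(4M)/\log N\rceil$. Then $n+N^\gamma\le C\ell(M)$. By scaling we may assume $t=2$. Since $N^n\ge4M$, we have $\Gamma_2-\Gamma_{2M}=(\Gamma_2-\Gamma_{2M})(\Gamma_1-\Gamma_{N^n})$. The first factor is bounded on $L^1$ uniformly in $M$, which completes the proof.
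\end{proof}

\subsection{The upper bound}
We first derive an improved inequality of Marchaud type: for $U\in L^1(\R^d;\R^d)$, $r>0$ and $M\ge16$,
\begin{equation}\label{marchaud}
W_r(U;\R^d)\le C\,\ell(M)\sum_{k\ge0}M^{-k}K(M^kr,U).
\end{equation}
By the first formula in \eqref{symbol}, the multiplier taking $e(V)$ to $V-\Gamma_1V$ is $1-\psi$ times a smooth symbol homogeneous of degree $-1$. Its dyadic pieces have kernels of $L^1$ norm $O(2^{-j})$. After scaling, $\|V-\Gamma_rV\|_1\le Cr\|e(V)\|_1$. Hence $W_r(U-\Gamma_rU;\R^d)\le CK(r,U)$.

Next let $t=M^kr$. Proposition \ref{band} gives, for any $V$ admissible in the definition of $K$,
\[
W_r\big((\Gamma_t-\Gamma_{Mt})U;\R^d\big)\le r\|\nabla(\Gamma_t-\Gamma_{Mt})U\|_1\le Cr\big(t^{-1}\|U-V\|_1+\ell(M)\|e(V)\|_1\big).
\]
The infimum over $V$ is at most $C\ell(M)M^{-k}K(t,U)$. Finally, $W_r(\Gamma_tU;\R^d)\le Cr\|U\|_1/t\to0$ as $t\to\infty$. Summing over $k$ proves \eqref{marchaud}.

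Now write $I[g]=\int\rho(h)|h|^{-1}g(|h|)\,dh$, so that $I[\min\{\cdot,a\}]=\Psi(a)$. Suppose $M=M_T<\infty$. We claim that
\begin{equation}\label{upper}
|U|_{\cW_{\rho,1}(\R^d)}\le C\,\ell(M_T)\Big(I[K(\cdot,U)]+\frac{\Psi(T)}{T}\|U\|_1\Big),
\end{equation}
where the last term is omitted if $T=\infty$.

By concavity, $K(t,U)=\int\min\{t,a\}\,d\mu(a)$ for a measure $\mu\ge0$ on $(0,\infty)$ with $\int a\,d\mu\le\|U\|_1$. If $T<\infty$, replace the part of $\mu$ on $(T,\infty)$ by an atom of mass $\|U\|_1/T$ at $T$. Call the new measure $\mu^*$ and the corresponding function $K^*$. Then
\[
K(t,U)\le K^*(t)\le K(t,U)+T^{-1}\|U\|_1\min\{t,T\} .
\]
If $T=\infty$, let $\mu^*=\mu$ and $K^*=K(\cdot,U)$. In both cases, the definition of $M_T$ yields
\[
I[M^{-k}K^*(M^k\,\cdot)]=\int\Psi(a/M^k)\,d\mu^*(a)\le2^{-k}\int\Psi(a)\,d\mu^*(a)=2^{-k}I[K^*].
\]
Applying $I$ to \eqref{marchaud} proves \eqref{upper}.

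\begin{proof}[Proof of the upper bound in Theorem \ref{endpoint}(i) and of sufficiency in (ii)]
We may assume $\tau(\rho)<\infty$. Apply \eqref{upper} to $U=Eu$ and use \eqref{ext2}. A finite $T$ gives sufficiency in (ii). The choice $T=\infty$ gives (i) for unbounded $\Omega$.

If $D<\infty$, take $T=D$. For some $t=CD$ exceeding the diameter of the support of $U$, we have $\|U\|_1\le CS_t(U;\R^d)$. By \eqref{SK} and concavity, $\|U\|_1\le CK(D,U)$. Concavity also gives $K(r,U)\ge K(D,U)\min\{r,D\}/D$ for all $r>0$. Hence $\Psi(D)\|U\|_1/D\le CI[K(\cdot,U)]$, and (i) follows.
\end{proof}

\subsection{The lower bound}
\begin{lemma}\label{laminate}
Let $Q=[0,1]^d$, $n\ge1$ and $\varepsilon_n=(2n)^{-n}/8$. There is a field $w$ supported in $Q$, with $\|w\|_1\le1$, such that
\[
S_r(w;\R^d)\le C\min\{r,1\}\quad(r>0),\qquad W_r(w-R;Q)\ge c\,nr\quad(r\le\varepsilon_n,\ R\in\cR).
\]
\end{lemma}
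\begin{proof}
Let $g$ be $1$-periodic, equal to $2$ on $[0,\frac12)$ and to $0$ on $[\frac12,1)$. Put $G(t)=\int_0^t(g-1)$, so that $0\le G\le\frac12$. Let $\lambda_k=(2n)^k$, and let $i_k=1$ for odd $k$ and $i_k=2$ for even $k$. Define
\[
f_k=1_Q\prod_{j=1}^kg(\lambda_jx_{i_j}),\qquad w=\sum_{k=1}^n\lambda_k^{-1}G(\lambda_kx_{i_k})\,f_{k-1}\,e_{3-i_k}.
\]
Then $f_k=2^k1_{X_k}$, where $Q=X_0\supset X_1\supset\cdots$, $|X_k|=2^{-k}$, and $X_k$ is a union of cubes of the grid of side $1/(2\lambda_k)$. Thus $\int f_k=1$ and $\|w\|_1\le1$. Also, the total variation of $f_k$ is at most $4d\lambda_k$.

The field $w$ has bounded variation. The singular part of its gradient has mass at most $\sum_k2d\lambda_{k-1}/\lambda_k=d$. The absolutely continuous part is
\[
\nabla^aw=\sum_{k=1}^n(f_k-f_{k-1})\,e_{3-i_k}\otimes e_{i_k},
\]
whose symmetric part is $(f_n-f_0)\,e_1\odot e_2$. So $e(w)$ is a measure of mass at most $d+2$. Mollifying and using \eqref{SK}, we obtain the bound on $S_r$.

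Now consider $\phi=(\nabla^aw)_{21}-(\nabla^aw)_{12}=\sum_k(-1)^{k-1}(f_k-f_{k-1})$. For $1\le j\le n$, on the set $X_{j-1}\setminus X_j$ of measure $2^{-j}$,
\[
\phi=\sum_{k<j}(-2)^{k-1}-(-2)^{j-1}=\frac{1-4(-2)^{j-1}}3,\qquad\text{so}\quad|\phi|\ge2^{j-1}.
\]
Hence $\int_Q|\phi|\ge n/2$. Since $\int_Q\phi=0$, we have $\int_Q|\phi-\alpha|\ge n/4$ for every constant $\alpha$.

Finally, $w$ is affine on each cube of the grid of side $1/(2\lambda_n)=4\varepsilon_n$. For $r\le\varepsilon_n$, restrict $x$ to the concentric cubes of half the side. Then $x+r\omega$ stays in the same grid cube, and
\[
W_r(w-R;Q)\ge cr\int_Q|\nabla^aw-\nabla R|\ge c\,nr .\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{endpoint}]
By Lemma \ref{geom}(a), there is $c_0=c_0(d,\Lambda)\in(0,1)$ such that $\Omega$ contains a cube $x_0+aQ$ for every $a<c_0D$. For $u(x)=w((x-x_0)/a)$, Lemma \ref{laminate} and \eqref{polar} give
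\[
\|u\|_1\le a^d,\qquad|u|_{\cS_{\rho,1}(\Omega)}\le Ca^{d-1}\Psi(a),\qquad
\inf_{R\in\cR}|u-R|_{\cW_{\rho,1}(\Omega)}\ge c\,na^{d-1}\int_{|h|\le\varepsilon_na}\rho\,dh .
\]
Suppose $\kappa=\kappa(\rho,\Omega)<\infty$. Splitting the integral defining $\Psi$ at $|h|=\varepsilon_na$, we obtain
\begin{equation}\label{low}
\Psi(\varepsilon_na/4)\le\int_{|h|\le\varepsilon_na}\rho\,dh+\tfrac14\Psi(\varepsilon_na)\le\Big(\frac{C_1\kappa}n+\frac14\Big)\Psi(a)\qquad(a<c_0D).
\end{equation}
Take $n=\lceil4C_1\kappa\rceil$. Then $\Psi(c_0\varepsilon_na/4)\le\frac12\Psi(a)$ for all $a<D$, so $M_D\le32(2n)^n/c_0$. As $\ell$ is increasing on $[16,\infty)$, we get $\ell(M_D)\le Cn\le C\kappa$. This completes (i).

If $\cS_{\rho,1}(\Omega)=\cW_{\rho,1}(\Omega)$, the closed graph theorem gives $|u|_{\cW_{\rho,1}}\le\kappa'(|u|_{\cS_{\rho,1}}+\|u\|_1)$ for some finite $\kappa'$. Let $T=\min\{1,c_0D\}$. For $a<T$, concavity gives $a\le T\Psi(a)/\Psi(T)$. So \eqref{low} holds for $a<T$ with a finite constant in place of $\kappa$. Therefore $M_T<\infty$, which completes (ii).

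For the fractional kernel, $\tau(\rho)\le C$. For $a<D$, the function $\Psi(a)$ is a constant multiple of
\[
a^{1-s}\Big(\frac1{1-s}+\int_{a/D}^1t^{s-1}\,dt\Big).
\]
With $y=(1-s)\log M$, this gives $e^{-y}\le\Psi(a/M)/\Psi(a)\le(1+y)e^{-y}$. Hence $\log2\le(1-s)\log M_D\le3$, and (iii) follows from (i).
\end{proof}

\section{Fractional Korn inequality on regular sets}
In this section constants depend only on $d,p,\theta$. Suppose $X$ lies in a ball of radius $t$ and $|X|\ge\theta t^d$. A slab of width $ct$ contains at most half of $X$ if $c$ is small. So for every affine map,
\begin{equation}\label{slab}
\|Ax+b\|_{L^p(X)}\ge c\,t^{1+d/p}|A| .
\end{equation}
The next lemma is a quantitative form of the classical description of fields of zero energy \cite[Proposition 1.2]{TM}. For cubes it is proved in \cite{HM} by compactness. We need a constant that is uniform in $X$.

\begin{lemma}\label{avg}
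For $X$ as above and $u\in L^p(X;\R^d)$, there is $R\in\cR$, depending linearly on $u$, with
\[
\int_X|u-R|^p\le Ct^{-d-p}\int_X\int_X|(u(x)-u(y))\cdot(x-y)|^p\,dy\,dx .
\]
\end{lemma}
\begin{proof}
We may assume that $t=1$ and that $X$ has barycenter $0$. Write $\langle\cdot\rangle$ for the average over $X$. By the slab estimate, $\Sigma=\langle x\otimes x\rangle$ satisfies $cI\le\Sigma\le CI$. Choose $R$ so that $w=u-R$ is orthogonal to $\cR$ on $X$. Then $\langle w\rangle=0$ and $Y=\langle x\otimes w\rangle$ is symmetric.

Let $q(x,y)=(u(x)-u(y))\cdot(x-y)=(w(x)-w(y))\cdot(x-y)$, and let $g(x)$ be the average of $q(x,y)y$ over $y\in X$. Expanding $q$, we find
\[
g(x)=b-\Sigma w(x)-Yx,\qquad b=\langle(w\cdot x)x\rangle .
\]
Hence $\langle g\rangle=b$ and $\langle g\otimes x\rangle=-(\Sigma Y+Y\Sigma)$. Since $(\Sigma Y+Y\Sigma):Y\ge c|Y|^2$, it follows that $|b|+|Y|\le C\|g\|_{L^p(X)}$. Therefore $\|w\|_{L^p(X)}\le C\|g\|_{L^p(X)}\le C\|q\|_{L^p(X\times X)}$.
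\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
If $D<\infty$, normalize $D=1$ and let the indices $i,j$ run over the integers $\le1$. Otherwise let them run over $\mathbb Z$. For $z\in\Omega$ put $X_j(z)=\Omega\cap B(z,2^j)$, so that $|X_j(z)|\ge c2^{jd}$. With $q$ as above, define
\[
\beta_j(z)^p=2^{-j(2d+p)}\int_{X_j(z)}\int_{X_j(z)}|q(x,y)|^p\,dy\,dx .
\]
By Fubini's theorem and summation of a geometric series,
\begin{equation}\label{beta}
\sum_j2^{-jsp}\|\beta_j\|^p_{L^p(\Omega)}\le C\sum_j2^{-j(d+p+sp)}\iint_{x,y\in\Omega,\ |x-y|<2^{j+1}}|q|^p\,dy\,dx\le C|u|^p_{\cS_{p,s}(\Omega)} .
\end{equation}

Let $R_{j,z}$ be given by Lemma \ref{avg} on $X_j(z)$, and let $A_j(z)=\nabla R_{j,z}$. Then $\|u-R_{j,z}\|_{L^p(X_j(z))}\le C2^{jd/p}\beta_j(z)$. By \eqref{slab},
\[
|A_j(z)-A_{j+1}(z)|\le C2^{-j}\big(\beta_j(z)+\beta_{j+1}(z)\big).
\]
If $D=1$, then $X_1(z)=\Omega$, so $A=A_1(z)$ does not depend on $z$. If $D=\infty$, put $A=0$. In that case $2^{jd/p}\beta_j(z)\le C\|u\|_p$, so \eqref{slab} shows that $A_j(z)\to0$ as $j\to\infty$. In both cases
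\begin{equation}\label{Aj}
|A_j(z)-A|\le C\sum_{i\ge j}2^{-i}\beta_i(z).
\end{equation}

Put $w(x)=u(x)-Ax$. If $x,y\in\Omega$ and $2^{j-2}\le|x-y|<2^{j-1}$, then $x,y\in X_j(z)$ for all $z\in X_{j-1}(x)$, a set of measure at least $c2^{jd}$. Consequently
\begin{align*}
|w|^p_{W^{s,p}(\Omega)}&\le C\sum_j2^{-j(2d+sp)}\int_\Omega\int_{X_j(z)}\int_{X_j(z)}|w(x)-w(y)|^p\,dy\,dx\,dz\\
&\le C\sum_j2^{-jsp}\int_\Omega\big(\beta_j(z)+2^j|A_j(z)-A|\big)^p\,dz\\
&\le C\sum_j\Big(\sum_{i\ge j}2^{-(i-j)(1-s)}\,2^{-is}\|\beta_i\|_{L^p(\Omega)}\Big)^p,
\end{align*}
where the last step uses \eqref{Aj} and Minkowski's inequality. Young's inequality for sequences and \eqref{beta} complete the proof.
\end{proof}

\begin{remark}
Condition \eqref{density} is exactly the right one for the fractional extension theorem. Zhou \cite{Z} proved that a bounded domain admits a bounded extension $W^{s,p}(\Omega)\to W^{s,p}(\R^d)$ if and only if \eqref{density} holds for some $\theta>0$. The same is then true of $\cS_{p,s}$. Indeed, under \eqref{density} we have $\cS_{p,s}(\Omega)=W^{s,p}(\Omega;\R^d)$ by Theorem \ref{regular}. Conversely, $\cS_{p,s}(\R^d)=W^{s,p}(\R^d;\R^d)$, so an extension operator for $\cS_{p,s}(\Omega)$ restricts to one for $W^{s,p}(\Omega;\R^d)$.
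\end{remark}

\end{document}
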